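# A short proof of the semiclassical limit of the Bogoliubov–de Gennes equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chong, Lafleche and Saffirio proved that the Bogoliubov–de Gennes (BdG) equation converges, in the Golse–Paul optimal transport pseudo-metric, to a Vlasov equation and a two-particle transport equation. We give a short proof that needs no coupled dynamics for the couplings. The key observation is that the uncertainty principle bounds the fraction of paired particles by the square of the initial error, so pairing is a trace-norm perturbation of the one-particle dynamics. The proof also replaces the double exponential in time by a single exponential and removes a decay assumption on the potential.

## 1. Statement and context

### Setting

On $L^2(\mathbb R^n)$, with $n=d$ or $2d$, let $p=-i\hbar\nabla$ and $Z=(x,p)$. We write $\|\cdot\|$ for vector and operator norms and $\|\cdot\|_r$ for Schatten norms. Hilbert–Schmidt operators on $L^2(\mathbb R^d)$ are identified with their kernels. Given a real, even potential $K$, let $X_b$ be the operator with kernel $K(x-y)b(x,y)$.

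Let $(\gamma,\alpha)$ solve the BdG equation with interaction $K/N$, where $N=\operatorname{Tr}\gamma$. Put
$$\omega=\gamma/N,\qquad a=\alpha/\sqrt N,\qquad V(x)=\int K(x-y)\,\omega(y,y)\,dy,$$
$$H=\tfrac12|p|^2+V,\qquad G=H-X_\omega .$$
The equation then reads
$$i\hbar\dot\omega=[G,\omega]+N^{-1}(X_aa^*-aX_a^*),\tag{1}$$
$$i\hbar\dot a=Ga+a\overline G+N^{-1}X_a-\omega X_a-X_a\overline\omega .\tag{2}$$
Solutions are mild, with $\omega$ continuous in trace norm and $a$ continuous in Hilbert–Schmidt norm. At all times they satisfy the standard fermionic constraints (see [1, 2]), of which we use
$$\operatorname{Tr}\omega=1,\qquad aa^*\le\omega\le N^{-1},\qquad a(x,y)=-a(y,x).\tag{3}$$
The pair state is the rank-one projection $\Pi=|a\rangle\langle a|/\|a\|_2^2$ on $L^2(\mathbb R^{2d})$.

On the classical side, write $z=(\chi,\xi)$ and $V_f=K*\int f\,d\xi$. The probability densities $f(t,z)$ and $F(t,z_1,z_2)$ solve
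$$\partial_tf+\xi\cdot\nabla_\chi f-\nabla V_f\cdot\nabla_\xi f=0,$$
$$\partial_tF+\sum_{j=1,2}\big(\xi_j\cdot\nabla_{\chi_j}F-\nabla V_f(\chi_j)\cdot\nabla_{\xi_j}F\big)=0.\tag{4}$$
The forces will be bounded and Lipschitz, so $f$ and $F$ are transported by volume-preserving characteristic flows.

A *coupling* of a probability density $f$ and a density operator $\nu$ (meaning $\nu\ge0$, $\operatorname{Tr}\nu=1$) is a measurable family $Q(z)\ge0$ with $\operatorname{Tr}Q(z)=f(z)$ and $\int Q\,dz=\nu$. The pseudo-metric of Golse and Paul [4] is
$$W(f,\nu)^2=\inf_Q\operatorname{cost}(Q),\qquad \operatorname{cost}(Q)=\int\operatorname{Tr}\big(|Z-z|^2Q(z)\big)\,dz .$$

### The theorem

**Assumption (A).** We have $d\ge3$ and $a_0\neq0$, the densities $f_0,F_0$ have finite second moments, and
$$\|\widehat K\|_{L^1}+\|\nabla^2K\|_{L^\infty}\le\Lambda,\qquad \operatorname{Tr}\big((|x|^4+|p|^4)\omega_0\big)\le\Lambda,\qquad \|\omega_0\|_d\le\Lambda\hbar^{d-1}.$$

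Define the initial error
$$\delta=W(f_0,\omega_0)^2+W(F_0,\Pi_0)^2+\hbar .$$
It is finite, since $a_0a_0^*\le\omega_0$ and $a_0$ is antisymmetric.

**Theorem 1.** *Assume (A) and $N\hbar\ge1/\Lambda$. There is a constant $C=C(d,\Lambda)$ such that, for all $t\ge0$,*
$$W(f(t),\omega(t))^2+W(F(t),\Pi(t))^2\le Ce^{Ct}\,\delta .$$

In the notation of [2], with $h=2\pi\hbar$, we have $\omega=h^d\boldsymbol\rho$, $\Pi=h^{2d}\boldsymbol\rho_\alpha$, $W=\mathrm W_{2,\hbar}$ and $\|\omega\|_d=h^{d-1}\|\boldsymbol\rho\|_{\mathcal L^d}$. Thus Theorem 1 contains the main theorem of that paper, [2, Theorem 1.1]. As in the proof given there, the constant depends on the bounds in the hypotheses.

### Previous work and what is new

Golse and Paul [4] proved the corresponding estimate for the Hartree equation, which has neither exchange nor pairing. For BdG, the best previous result, and the only proof I know, is that of Chong, Lafleche and Saffirio [2]. They assume in addition that $|x|K\in L^\infty$, and they obtain the factor $e^{Ce^{Ct}}$.

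Their proof derives a nonlinear equation for $\Pi$ and evolves two operator-valued couplings by a coupled system. It relies on the assertion that this system preserves the coupling property, including positivity. Differentiating the two costs gives ten terms, which are estimated using the computation of [4], energy conservation and a moment inequality from [6].

The present proof uses none of that machinery. It has three ideas.

1. A rank-one state has only one coupling with a given density. The pair estimate is therefore an Ehrenfest estimate for one wave function (Lemma 1).
2. For the same reason, $a_0$ is concentrated in a phase-space ball of radius of order $\sqrt\delta$. Such a ball holds few quantum states, which forces $\|a_0\|_2^2\le C\delta^2$ (Lemma 3).
3. The pairing term therefore changes $\omega$ by $O(\delta^2)$ in trace norm. Such a change costs only $O(\delta)$ in $W^2$, up to a factor $2$ (Lemma 4).

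The new ingredients are Lemmas 3 and 4. Lemma 1 is a wave-function version of the computation in [4]. The uniqueness of couplings with a rank-one state is in [5]. The contraction used in Lemma 4 is due to Datta and Renner [3]. From [2] I take the reading of $a$ as a two-body wave function, the Fourier bound on $X_b$, and the idea of propagating fourth moments and a Schatten norm.

All of these are proved below. Apart from textbook facts, the only outside input is the Powers–Størmer inequality [7]: for positive trace-class operators $S,S'$,
$$\|S^{1/2}-S'^{1/2}\|_2^2\le\|S-S'\|_1 .$$

Sections 2 and 3 prove Theorem 1. Section 4, which is not needed for it, obtains the second theorem of [2] from the same lemmas.

## 2. Four lemmas

Constants $C$ and $L$ depend only on $d$ and $\Lambda$, and $C_t$ stands for a quantity $Ce^{Ct}$. Since $d\hbar\le\operatorname{Tr}(|Z|^2\omega_0)$, we have $\hbar\le C$. By (3) and $N\hbar\geq1/\Lambda$,
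$$\|\omega(t)\|\le C\hbar,\qquad N^{-1}\le C.\tag{5}$$

Write $K(x)=\int e^{iv\cdot x}\widehat K(v)\,dv$. Then $K$ is bounded, and so is $\nabla K$ by interpolation. Moreover $X_b=\int e^{iv\cdot x}\,b\,e^{-iv\cdot x}\,\widehat K(v)\,dv$. Conjugation by $e^{iv\cdot x}$ shifts $Z$ by a constant, so
$$\|X_b\|\le C\|b\|,\qquad\|X_b\|_2\le C\|b\|_2,\qquad [Z,X_b]=X_{[Z,b]}.\tag{6}$$

Let $U(t,s)$ be the unitary propagator of $G(t)$, and set
$$\tilde\omega(t)=U(t,0)\,\omega_0\,U(t,0)^* .$$

**Lemma 1 (Ehrenfest estimate).** *Let $\psi$ solve*
$$i\hbar\dot\psi=\big(\tfrac12|p|^2+\Phi(t,x)+B(t)\big)\psi,$$
*where $\Phi$ and $B$ are continuous in $t$ in operator norm. Assume that $\Phi$ is real, $\|\Phi\|_{W^{2,\infty}}\le C$, $\|B\|\le C\hbar$, and $\|[Z,B]\|$ is locally bounded in time. Let $z(t)=(\chi,\xi)$ be a $C^1$ curve with $\dot\chi=\xi$, and put*
$$g=|\dot\xi+\nabla\Phi(t,\chi)|+\hbar^{-1}\|[Z,B]\| .$$
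*Then $C_t^{-1}\|\psi(0)\|\le\|\psi(t)\|\le C_t\|\psi(0)\|$, and for $s\le t$,*
$$\|(Z-z(t))\psi(t)\|\le e^{L(t-s)}\|(Z-z(s))\psi(s)\|+\int_s^te^{L(t-r)}g(r)\|\psi(r)\|\,dr .$$

*Proof.* The first claim follows from $\big|\frac d{dt}\|\psi\|^2\big|\le2\hbar^{-1}\|B\|\,\|\psi\|^2$.

For the second, we may assume $Z\psi(s)\in L^2$. The free evolution and $\Phi+B$ are bounded on $\{\psi\in L^2:Z\psi\in L^2\}$, so the Dyson series converges in that space. The vector $u=(Z-z(t))\psi$ is then a mild solution of
$$i\hbar\dot u=\big(\tfrac12|p|^2+\Phi\big)u+Bu+[Z,B]\psi+i\hbar\big((p-\xi)\psi,\,-(\nabla\Phi(x)+\dot\xi)\psi\big).$$
The first term generates a unitary evolution. Since $|\nabla\Phi(x)-\nabla\Phi(\chi)|\le C|x-\chi|$, the others have total norm at most $\hbar(L\|u\|+g\|\psi\|)$. Apply Duhamel's formula and Grönwall's lemma. ∎

Set $A=1+|Z|^2$ and $M(\nu)=\|A\nu^{1/2}\|_2$. For a density operator $\nu$,
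$$\|[Z,\nu]\|^2\le C\|Z\nu\|^2\le C\|\nu A\nu\|\le C\|\nu\|^{3/2}M(\nu).\tag{7}$$

**Lemma 2 (moments).** *Under (A) and (5), $M(\omega(t))+M(\tilde\omega(t))\le C_t$.*

*Proof.* The harmonic oscillator satisfies $\|Z_j\varphi\|+\|Z_jZ_k\varphi\|\le C\|A\varphi\|$, uniformly in $\hbar$ by scaling. We also have
$$[A,\tfrac12|p|^2]=i\hbar(x\cdot p+p\cdot x),\qquad[A,\Phi]=-2i\hbar\nabla\Phi\cdot p-\hbar^2\Delta\Phi .$$
Let $J=(1+\varepsilon A)^{-1}$ and $A_\varepsilon=AJ$. Then $A_\varepsilon$ is bounded and $[A_\varepsilon,O]=J[A,O]J$. Hence, uniformly in $\varepsilon>0$ and $y\in\mathbb R^d$,
$$\|[A_\varepsilon,O]\varphi\|\le C\hbar\|A_\varepsilon\varphi\|\qquad\text{for }O=H\text{ and }O=K(\cdot-y).$$
Taking $\varphi=b(\cdot,y)$ and integrating the square in $y$ gives
$$\|A_\varepsilon X_b-X_{A_\varepsilon b}\|_2\le C\hbar\|A_\varepsilon b\|_2,\qquad\text{and so}\qquad\|A_\varepsilon X_b\|_2\le C\|A_\varepsilon b\|_2 .$$

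Let $m=\operatorname{Tr}A_\varepsilon^2(\omega+\tilde\omega)$. With $\nu=\omega$ or $\tilde\omega$, the contributions to $i\hbar\dot m$ satisfy
$$|\operatorname{Tr}([A_\varepsilon^2,H]\nu)|\le2\|A_\varepsilon\nu^{1/2}\|_2\,\|[A_\varepsilon,H]\nu^{1/2}\|_2\le C\hbar m,$$
$$|\operatorname{Tr}(A_\varepsilon^2[X_\omega,\nu])|\le C\|A_\varepsilon\omega\|_2\|A_\varepsilon\nu\|_2\le C\|\omega\|^{1/2}\|\nu\|^{1/2}m\le C\hbar m,$$
$$N^{-1}|\operatorname{Tr}A_\varepsilon^2(X_aa^*-aX_a^*)|=2N^{-1}|\operatorname{Im}\langle A_\varepsilon a,A_\varepsilon X_a\rangle|\le C\hbar\|A_\varepsilon a\|_2^2\le C\hbar m .$$
The last line uses that $\langle b,X_b\rangle$ is real and that $aa^*\le\omega$. Thus $\dot m\le Cm$, and $m(0)\le C$ by (A). Let $\varepsilon\downarrow0$. ∎

If $Q$ couples $F$ and $\Pi$, then $\int\operatorname{Tr}((1-\Pi)Q)\,dz=0$. Positivity forces $Q(z)=F(z)\Pi$ almost everywhere. Hence, with $Z$ acting on $L^2(\mathbb R^{2d})$,
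$$W(F,\Pi)^2=\|a\|_2^{-2}\int_{\mathbb R^{4d}}F(z)\,\|(Z-z)a\|_2^2\,dz.\tag{8}$$

**Lemma 3 (few particles are paired).** *Under (A), $\theta:=\|a_0\|_2^2\le C\delta^2$.*

*Proof.* Keep only the first particle in (8). There is then a point $z_*\in\mathbb R^{2d}$ such that, with $Z$ now the one-particle operator,
$$\|(Z-z_*)a_0\|_2^2\le\delta\theta.\tag{9}$$
Let $P$ be the spectral projection of $|Z-z_*|^2$ on $[0,2\delta]$. By (9), $\|(1-P)a_0\|_2^2\le\theta/2$.

The eigenvalues of $|Z-z_*|^2$ are $\hbar\sum_{j=1}^d(2n_j+1)$ with $n\in\mathbb N_0^d$. Therefore $\operatorname{rank}P\le(2\delta/\hbar)^d$. By (3) and Hölder's inequality,
$$\theta/2\le\operatorname{Tr}(Pa_0a_0^*)\le\operatorname{Tr}(P\omega_0)\le(\operatorname{rank}P)^{1-1/d}\|\omega_0\|_d\le\Lambda(2\delta)^{d-1}.$$
Since $d\ge3$, this proves the claim for $\delta\le1$. For $\delta>1$, use $\theta\le1$. ∎

**Lemma 4 (trace-norm stability of $W$).** *Let $f$ be a probability density with finite second moment. Let $\nu,\tilde\nu$ be density operators with $M:=M(\nu)+M(\tilde\nu)<\infty$. Then*
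$$W(f,\nu)^2\le2\,W(f,\tilde\nu)^2+16\,M\,\|\nu-\tilde\nu\|_1^{1/2}.$$

*Proof.* Put $\varepsilon=\|\nu-\tilde\nu\|_1^{1/2}$. We turn any coupling $\tilde Q$ of $f$ and $\tilde\nu$ into a coupling of $f$ and $\nu$.

*The new coupling.* The operator $S=\nu+|\nu-\tilde\nu|$ dominates both $\nu$ and $\tilde\nu$. Since $\nu\le S$, the rule $TS^{1/2}\varphi=\nu^{1/2}\varphi$, with $T=0$ on $\ker S$, defines a contraction $T$. By $\tilde\nu\le S$ and Powers–Størmer,
$$R:=\nu-T\tilde\nu T^*\ge0,\qquad\|(1-T)\tilde\nu^{1/2}\|_2\le\|S^{1/2}-\nu^{1/2}\|_2\le\varepsilon.\tag{10}$$
Let $D(z)=\tilde Q(z)-T\tilde Q(z)T^*$. Then $\operatorname{Tr}D\ge0$ and $R=\nu-\tilde\nu+\int D$, so $\operatorname{Tr}R=\int\operatorname{Tr}D$. It follows that
$$Q(z)=T\tilde Q(z)T^*+\frac{\operatorname{Tr}D(z)}{\operatorname{Tr}R}\,R$$
couples $f$ and $\nu$. If $R=0$, the last term is omitted.

*Its cost.* Since $f$ need not have a fourth moment, we replace $z$ by the barycentre $\zeta(z)=\operatorname{Tr}(Z\tilde Q(z))/f(z)$, set to $0$ where $f=0$. We have
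$$\operatorname{cost}(\tilde Q)=\int\operatorname{Tr}(|Z-\zeta|^2\tilde Q)+\int|z-\zeta|^2f .$$
Therefore $|Z-z|^2\le2|Z-\zeta|^2+2|z-\zeta|^2$ gives
$$\operatorname{cost}(Q)\le2\operatorname{cost}(\tilde Q)+2I,\qquad I=\int\operatorname{Tr}\big(|Z-\zeta|^2(Q-\tilde Q)\big).$$
By the parallelogram identity $|Z-\zeta|^2+|Z+\zeta|^2=2|Z|^2+2|\zeta|^2$,
$$\begin{aligned}I&\le2\operatorname{Tr}(|Z|^2R)+2\int|\zeta|^2\operatorname{Tr}D-\int\operatorname{Tr}(|Z-\zeta|^2D)\\&=2\operatorname{Tr}\big(|Z|^2(\nu-\tilde\nu)\big)+\int\operatorname{Tr}(|Z+\zeta|^2D).\end{aligned}\tag{11}$$

To bound these two terms we use, for self-adjoint $O$,
$$|\operatorname{Tr}O(bb^*-cc^*)|=|\operatorname{Re}\langle b-c,O(b+c)\rangle|\le\|b-c\|_2\big(\|Ob\|_2+\|Oc\|_2\big).\tag{12}$$
With $b=\nu^{1/2}$ and $c=\tilde\nu^{1/2}$, this and Powers–Størmer bound the first term of (11) by $2M\varepsilon$.

For the second term let $q=\tilde Q^{1/2}$. The inequalities $\|Z\varphi\|^2\le\|\varphi\|\|A\varphi\|$ and $|\zeta|\|q\|_2\le\|Zq\|_2$ give
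$$\big\||Z+\zeta|^2\varphi\big\|\le2\|A\varphi\|+2|\zeta|^2\|\varphi\|,\qquad|\zeta|^2\|Tq\|_2\le|\zeta|^2\|q\|_2\le\|Aq\|_2 .$$
By (12) with $b=q$ and $c=Tq$, the second term is thus at most
$$6\int\|(1-T)q\|_2\big(\|Aq\|_2+\|ATq\|_2\big)\,dz\le6M\varepsilon .$$
Here we used Cauchy–Schwarz together with the following consequences of $\int\tilde Q=\tilde\nu$ and (10):
$$\int\|(1-T)q\|_2^2\le\varepsilon^2,\qquad\int\|Aq\|_2^2=M(\tilde\nu)^2,\qquad\int\|ATq\|_2^2\le M(\nu)^2 .$$
Hence $I\le8M\varepsilon$. Take the infimum over $\tilde Q$. ∎

## 3. Proof of Theorem 1

Define
$$\ell(t)=\|\nabla V-\nabla V_f\|_{L^\infty},\qquad k(t)=\hbar^{-1}\|[Z,\omega]\| .$$
The function $\ell$ is bounded, and $k$ is locally bounded by (7) and Lemma 2.

For any coupling $Q$ of $f$ and $\omega$, and any $w\in\mathbb R^d$,
$$\nabla V(w)-\nabla V_f(w)=\int\operatorname{Tr}\big((\nabla K(w-x)-\nabla K(w-\chi))Q(z)\big)\,dz .$$
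Since $\nabla K$ is Lipschitz, Cauchy–Schwarz gives
$$\ell\le C\,W(f,\omega).\tag{13}$$

**Step 1: two linear evolutions.** The equation $i\hbar\dot\psi=G\psi$ has the form of Lemma 1 with $\Phi=V$ and $B=-X_\omega$. So does (2), read as an equation for the wave function $a(x_1,x_2)$, with
$$\Phi=V(x_1)+V(x_2)+N^{-1}K_{12},\qquad B=-(X_\omega)_1-(X_\omega)_2-(\omega_1+\omega_2)K_{12}.$$
Here $K_{12}=K(x_1-x_2)$, and the subscripts $1,2$ indicate the variable acted on.

In both cases, (5), (6) and $\|[Z,K_{12}]\|\le C\hbar$ give
$$\|B\|\le C\hbar,\qquad\|[Z,B]\|\le C\hbar(k+\hbar).$$
In particular $C_t^{-1}\theta\le\|a(t)\|_2^2\le C_t\theta$, so $\Pi(t)$ is well defined.

Take for $z(t)$ a characteristic of $f$ in the first case and of $F$ in the second. Since $N^{-1}\le C\hbar$, we have $g\le C(\ell+k+\hbar)$. Set
$$y(t)=e^{Lt}\sqrt\delta+\int_0^te^{L(t-r)}\big(\ell(r)+k(r)+\hbar\big)\,dr .$$
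For either equation and $0\le s\le t$, Lemma 1 gives
$$\|(Z-z(t))\psi(t)\|\le e^{L(t-s)}\|(Z-z(s))\psi(s)\|+Cy(t)\max_{[s,t]}\|\psi\| .\tag{14}$$

Choose a coupling $Q_0$ of $f_0$ and $\omega_0$ with cost at most $\delta$. The formula
$$\tilde Q_t(z(t))=U(t,0)\,Q_0(z(0))\,U(t,0)^*$$
defines a coupling of $f(t)$ and $\tilde\omega(t)$. Apply (14) to the eigenvectors of $Q_0(z(0))$, square, sum against the eigenvalues, and integrate in $z(0)$. Likewise, apply (14) to $\psi=a$, square, integrate against $F_0$ and use (8). The results are
$$W(f,\tilde\omega)\le Cy,\qquad W(F,\Pi)\le C_ty.\tag{15}$$

**Step 2: the pairing term.** Duhamel's formula for (1) is
$$\omega(t)-\tilde\omega(t)=\frac1{iN\hbar}\int_0^tU(t,s)\,(X_aa^*-aX_a^*)(s)\,U(t,s)^*\,ds .$$
In trace norm, $\|X_aa^*\|_1\le C\|a\|_2^2\le C_t\theta$. By Lemma 3,
$$\|\omega-\tilde\omega\|_1\le C_t\delta^2.\tag{16}$$
In operator norm, $\|X_aa^*\|\le C\|a\|^2\le C\|\omega\|$. Grönwall's lemma gives $\|\omega\|\le C_t\|\omega_0\|\le C_t\hbar^2$. By (7) and Lemma 2,
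$$k\le C_t\sqrt\hbar\le C_t\sqrt\delta.\tag{17}$$

**Step 3: conclusion.** Lemma 4, with Lemma 2, (15) and (16), gives
$$W(f,\omega)\le Cy+C_t\sqrt\delta.\tag{18}$$
Together with (13) and (17), this yields, for almost every $t$,
$$\dot y=Ly+\ell+k+\hbar\le Cy+C_t\sqrt\delta,\qquad y(0)=\sqrt\delta .$$
Hence $y\le C_t\sqrt\delta$. Inserting this in (15) and (18) proves Theorem 1. ∎

## 4. Complement: the regime $N\hbar\to0$

**Theorem 2.** *Assume (A), $N\ge1/\Lambda$ and $\|a_0\|_2^2\le\Lambda\hbar$. Let $F$ solve (4) with right-hand side*
$$N^{-1}\nabla K(\chi_1-\chi_2)\cdot(\nabla_{\xi_1}-\nabla_{\xi_2})F .$$
*There are $\tau,C>0$, depending only on $d$ and $\Lambda$, such that $W(f,\omega)^2+W(F,\Pi)^2\le C\delta$ on $[0,\tau]$.*

This contains [2, Theorem 1.2]. There $N\ge1$, $Nh\to0$ and $\|\alpha_0\|_2\le CNh$, so $\|a_0\|_2^2\le C^2Nh^2=O(\hbar)$.

*Proof.* Let $b=\omega X_a+X_a\overline\omega=(\omega_1+\omega_2)K_{12}a$. By (1) and (2), the terms with $N^{-1}$ cancel in the equation for $\omega-aa^*$:
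$$i\hbar\,\partial_t(\omega-aa^*)=[G,\omega-aa^*]+ba^*-ab^* .$$
Therefore
$$\omega-\tilde\omega=aa^*-U(t,0)a_0a_0^*U(t,0)^*+\frac1{i\hbar}\int_0^tU(t,s)(ba^*-ab^*)(s)U(t,s)^*\,ds.\tag{19}$$

*Recovering (5) and (16).* Suppose that $\|\omega\|\le\kappa\hbar$ on $[0,t]$, where $t\le1/\kappa$. In this paragraph constants do not depend on $\kappa$. On $[0,t]$ we have $\|B\|\le C\kappa\hbar$, hence
$$\|a\|_2\le C\sqrt\theta,\qquad\|b\|_2\le C\kappa\hbar\sqrt\theta .$$
Then (19) gives $\|\omega-\tilde\omega\|_1\le C\theta$, and so $\|\omega\|\le\|\omega_0\|+C\theta\le C_0\hbar$. Choose $\kappa=2C_0$ and $\tau=1/\kappa$. By continuity these bounds hold on all of $[0,\tau]$. This proves (5) and, by Lemma 3, (16).

Lemma 2 and Step 1 now apply on $[0,\tau]$. Step 1 no longer needs $N^{-1}\le C\hbar$, because the characteristics of $F$ now include the force from $N^{-1}K_{12}$. Step 3 applies as well, once (17) is replaced by the bound $k\le Cy$.

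*Proof that $k\le Cy$.* Let $z(t)$ be the characteristic of $f$ starting at the point $z_*$ of (9). Let $Y_t=Z-z(t)$, acting on the first variable. Since $K$ is even, $\nabla K(0)=0$, so $(z(t),z(t))$ is a characteristic of $F$. By antisymmetry, (9) holds in both variables. The two-body case of (14) therefore gives
$$\|Y_sa(s)\|_2\le C\sqrt\theta\,y(s).$$
Commuting $Y_s$ through $(\omega_1+\omega_2)K_{12}$ then gives
$$\|Y_sb(s)\|_2\le C\hbar\sqrt\theta\,\big(y(s)+k(s)\big).$$
The one-body case of (14), applied to the columns of a Hilbert–Schmidt operator $c$, gives
$$\|Y_tU(t,s)c\|_2\le C\|Y_sc\|_2+Cy(t)\|c\|_2 .$$
Use this in (19) with $c=a_0$, $a(s)$ and $b(s)$. Since $y$ is increasing and $\int_0^tk\le y(t)$, we obtain
$$\|Y_t(\omega-\tilde\omega)\|\le C\theta y(t)\le C\hbar y(t).$$
Finally, $[Z,\omega]=[Y_t,\omega-\tilde\omega]+[Z,\tilde\omega]$. The last commutator has norm at most $C\hbar^{3/2}$ by (7), because $\|\tilde\omega\|=\|\omega_0\|\le C\hbar^2$. Hence $k\le C(y+\sqrt\hbar)\le Cy$. ∎
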